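\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{{\bf A renewal theorem and the Martin compactification\\ for reflected and piecewise homogeneous\\ planar random walks with zero drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random walks with arbitrary bounded jumps on the quarter plane, the half-plane or the plane. They are homogeneous and centered inside each quadrant, and have their own jump laws along each half-axis. We show that such a walk is transient if and only if an explicit constant $\Gamma$ is positive. In this case we compute the asymptotic behavior of the Green functions in every direction, the axes included, and we conclude that the Martin boundary is a single point. For reflected walks in the quarter plane, the Green functions tend to $1/\Gamma$ away from the axes, and we also find the next term.
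\end{abstract}

\noindent\textit{Keywords: reflected random walks, zero drift, Green functions, renewal theorem, Martin compactification.}

\smallskip
\noindent\textit{AMS 2020 Subject Classification: primary 60J50, 60J10; secondary 31C35, 60K05.}

\section{Introduction and main results}

Let $P$ be an irreducible transient Markov chain on a countable set $E$, with Green functions $G(x,y)=\sum_{n\geq 0}P^{n}(x,y)$. Its \emph{Martin boundary} consists of the pointwise limits of the functions $G(\cdot,y)/G(x_{0},y)$ as $y\to\infty$, the state $x_0$ being fixed. Every positive harmonic function is a mixture of these limits, see \cite{Woess}. To identify the boundary, one therefore has to follow $G(x,y)$ along all sequences $y\to\infty$.

For \emph{homogeneous} walks on $\mathbb{Z}^{d}$ this is classical \cite{NS,Spitzer}. The next case, which comes in particular from queueing theory, is that of planar walks whose jump law changes along the coordinate axes \cite{FMM}.

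\medskip

When the \emph{drift is non-zero}, much is known. I.~Kurkova and V.~Malyshev \cite{KM} find the Martin boundary of nearest neighbor walks of this kind by complex analysis. I.~Ignatiouk-Robert \cite{IR} treats reflected walks in a half-space, and the quarter plane is studied further in \cite{IKR}.

When the \emph{drift is zero}, the available results on Green functions and Martin boundaries mainly concern walks \emph{killed} outside a cone, see \cite{DW,DRTW}. For walks \emph{reflected} in the quarter plane, the recurrence criterion and the moments of passage times are obtained in \cite{AFM,AIM}. They are extended to boundary layers of any width by C.~da Costa, M.~Menshikov and A.~Wade \cite{CMW}. These works rest on Lyapunov functions, which do not give pointwise asymptotics. To our knowledge, the Green functions and the Martin boundary have remained undetermined for these walks, as well as for centered walks having a different law in each quadrant. We determine them here.

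\medskip

Let $E$ be $\mathbb{Z}_{+}^{2}$, $\mathbb{Z}\times\mathbb{Z}_{+}$ or $\mathbb{Z}^{2}$. Its convex hull $\mathcal{C}$ consists of one, two or four quadrants $q$, bordered by two, three or four half-axes $k$. We fix an integer $R\geq 1$, we write $\langle i\rangle=\max(-R,\min(i,R))$, and we assume the following.
\begin{itemize}
\item[(H1)] Both coordinates of the jumps are bounded by $R$ in absolute value, and the law of the jump from $(y_1,y_2)$ depends only on $(\langle y_1\rangle,\langle y_2\rangle)$.
\end{itemize}
There is thus one jump law $\mu_{q}$ deep inside each quadrant. Given a half-axis $k$, let $s$ be the coordinate along $k$, increasing away from the origin, and let $t=t_k(y)$ be the other coordinate. The latter ranges over $J_{k}=\mathbb{Z}_{+}$ or $\mathbb{Z}$. For $s\geq R$ the walk moves like a chain $P_{k}$ on $\mathbb{Z}\times J_{k}$ which is invariant under translations in $s$. The coordinate $t$ of $P_k$ is itself a Markov chain, denoted by $p_{k}$.
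\begin{itemize}
\item[(H2)] Each $\mu_{q}$ has mean zero, and its support generates $\mathbb{Z}^{2}$.
\item[(H3)] The chains $P$ and $p_{k}$ are irreducible.
\end{itemize}
Nothing is assumed about the drifts near the axes.

We shall see that $p_{k}$ is recurrent, and that its invariant measure $\pi_{k}$ has a limit $\pi_{kq}>0$ on the side of each quadrant $q$ adjacent to $k$ (in symbols, $q\sim k$). If $d_{k}(t)$ is the mean jump of $s$ under $P_k$ at height $t$, we put
\[
v_{k}=\sum_{|t|<R}\pi_{k}(t)\,d_{k}(t).
\]
For $q\sim k$, let $\sigma_{ss},\sigma_{st},\sigma_{tt}$ be the covariances of $\mu_{q}$ in the coordinates $(s,|t|)$; they depend on $(k,q)$. With $D_{q}=\sigma_{ss}\sigma_{tt}-\sigma_{st}^{2}$, we define
\[
\zeta_{kq}=\frac{-\sigma_{st}+\mathrm{i}\sqrt{D_{q}}}{\sigma_{tt}},\qquad
\beta_{q}=\arg\zeta_{kq}\in(0,\pi),\qquad
a_{kq}=\frac{\pi_{kq}\sqrt{D_{q}}}{2},
\]
\[
\tau_{k}=v_{k}-\frac12\sum_{q\sim k}\pi_{kq}\sigma_{st},\qquad
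\gamma_{k}=\tau_{k}-\sum_{q\sim k}\frac{a_{kq}}{\beta_{q}}\log|\zeta_{kq}|.
\]
Let $\mathcal{G}$ be the generator of the chain on the set of half-axes that goes from $k$ to the other side of $q\sim k$ at rate $a_{kq}/\beta_{q}$. Let $(U_{k})$ be a positive invariant measure of $\mathcal G$, and set
\[
\Gamma=\sum_{k}U_{k}\gamma_{k}.
\]
Finally, let $\omega_{k}=1-\arg(s+\zeta_{kq}|t|)/\beta_{q}$ on the quadrants $q\sim k$, and $\omega_k=0$ on the others. This function equals $1$ on $k$ and $0$ on the other half-axes.

\begin{thm}\label{main}
Under (H1)--(H3), the walk is transient if and only if $\Gamma>0$. In that case, for every $x\in E$, as $|y|\to\infty$,
\begin{equation}\label{asym}
G(x,y)=\frac{1}{\Gamma}\sum_{k}U_{k}\,\pi_{k}(t_k(y))\,\omega_{k}(y)+o(1).
\end{equation}
\end{thm}

The statement does not depend on the normalizations of $\pi_k$ and $U$. For the quarter plane, the transience criterion is the one of \cite{AFM,CMW}; the new part is (\ref{asym}). The main term of (\ref{asym}) is bounded away from zero and does not involve $x$, which gives the following.

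\begin{cor}
Every transient walk satisfying (H1)--(H3) has $E\cup\{\infty\}$ as its Martin compactification. Its positive harmonic functions are constant.
\end{cor}

In the quarter plane we can also see how $G(x,y)$ depends on $x$. Let $k=1$ be the horizontal half-axis and $k=2$ the vertical one, and normalize $\pi_{1},\pi_{2}$ to have limit $1$. Let $(\sigma_{ij})$ be the interior covariance matrix and $D$ its determinant. We may take $U_1=U_2=1$. The two logarithms then cancel, so that
\[
\Gamma=v_{1}+v_{2}-\sigma_{12}.
\]
Write $y_1+\zeta_{1q}y_2=re^{\mathrm{i}\theta}$ with $0\leq\theta\leq\beta=\beta_q$, and set
\[
\theta_{k}=\arctan\frac{2v_{k}-\sigma_{12}}{\sqrt{D}},\qquad
\kappa=\frac{\pi-\theta_{1}-\theta_{2}}{\beta}>0,
\]
\[
\varphi_{*}=r^{\kappa}\cos(\kappa\theta+\theta_{1}),\qquad
\psi_{*}=r^{-\kappa}\cos(\kappa\theta+\theta_{1}).
\]

\begin{thm}\label{second}
Assume (H1)--(H3), $E=\mathbb{Z}_{+}^{2}$ and $\Gamma>0$. There is a $P$-harmonic function $h(x)=\varphi_{*}(x)+o(|x|^{\kappa})$ such that for every $x$, as $|y|\to\infty$,
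\[
\frac{G(x,y)}{\pi_{1}(y_2)\,\pi_{2}(y_1)}=\frac{1}{v_{1}+v_{2}-\sigma_{12}}
+\frac{2\,h(x)\,\psi_{*}(y)}{\sqrt{D}\,(\pi-\theta_{1}-\theta_{2})}+o(|y|^{-\kappa}).
\]
\end{thm}

To prove these results, we show that the rescaled Green functions are equicontinuous up to the axes, once divided by $\pi_k$. We then continue their limits across the axes by reflection, and identify them. Several ideas are borrowed. Averaging the boundary drifts against $\pi_k$ and correcting functions by a Poisson equation is done in \cite{CMW}. Obtaining H\"older estimates from Liouville theorems by rescaling is the method of L.~Simon \cite{Simon}. Applying the maximum principle to increments is the classical way to prove the Choquet--Deny theorem \cite{CD}. Functions of the form $\varphi_*$ were used for reflected Brownian motion by S.~Varadhan and R.~Williams \cite{VW}.

\begin{rem}
The constants are elementary for small jumps. Take $E=\mathbb{Z}_+^2$ and $R=1$, and let $M'$ and $M''$ be the mean jumps on the horizontal and vertical axes. Proposition~\ref{transverse}(iii) below gives $\pi_1(0)M_2'=\sigma_{22}/2$, and likewise $\pi_2(0)M_1''=\sigma_{11}/2$. Hence
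\[
\Gamma=\frac{\sigma_{22}M'_{1}}{2M'_{2}}+\frac{\sigma_{11}M''_{2}}{2M''_{1}}-\sigma_{12}.
\]
As another example, take the simple random walk on $\mathbb{Z}^2$, and bias its two steps along a single half-axis so as to create there an outward drift $\varepsilon\in(0,1/2)$. Then $G(x,y)\to1/\varepsilon$ in all directions.
\end{rem}

\section{Local study of the walk along a half-axis}\label{local}

The goal of this section is the H\"older estimate of Proposition~\ref{holder}. It requires a description of the transverse chain, a discrete Taylor formula, and a reflection principle for the limit equation. We omit the index $k$ when no confusion can arise. The letters $c$ and $C$ denote positive constants.

In the quadrant $q$, let $L=\frac12(\sigma_{ss}\partial_{s}^2+2\sigma_{st}\partial_{s}\partial_{|t|}+\sigma_{tt}\partial_{|t|}^2)$. A \emph{test function} is a continuous function on $\mathcal{C}\setminus\{0\}$ which is smooth on each closed quadrant minus the origin. On the half-axis $k$ we put
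\[
B_{k}\varphi=v_{k}\,\partial_{s}\varphi+\frac12\sum_{q\sim k}\pi_{kq}\sigma_{tt}\,\partial_{|t|}\varphi|_{q}.
\]
In the coordinate $z=X+\mathrm{i}Y=s+\zeta_{kq}|t|$ of $q$, a direct computation gives
\begin{equation}\label{iso}
L\varphi\,\mathrm{d}s\,\mathrm{d}t=\frac{\sqrt{D_{q}}}{2}\,\Delta\varphi\,\mathrm{d}X\,\mathrm{d}Y,\qquad
B_{k}\varphi=\tau_{k}\,\partial_{X}\varphi+\sum_{q\sim k}a_{kq}\,\partial_{Y}\varphi|_{q}.
\end{equation}

\begin{prop}\label{transverse}
The chain $p$ is recurrent, and the following holds for all small $\delta>0$.
\begin{itemize}
\item[(i)] On the side of $q$ we have $\pi(t)=\pi_{kq}+O(e^{-\delta|t|})$, with $\pi_{kq}>0$.
\item[(ii)] Let $g$ be a multiple of $e^{-\delta|t|}$ outside a finite set, with $\sum\pi g=0$. Then $(I-p)w=g$ has a solution which is, on each side, a constant plus $O(e^{-\delta|t|})$.
\item[(iii)] If $\ell(s,t)$ is continuous, and linear on each side of $t=0$, then $\sum_{t}\pi(t)\,(P_{k}-I)\ell(0,t)=B\ell$.
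\end{itemize}
\end{prop}

\begin{proof}
The function $|t|$ is harmonic outside a finite set, so $p$ is recurrent. Far from $0$, the equations $pw=w$ and $\nu p=\nu$ are linear recurrences with constant coefficients. By (H2), their only characteristic root on the unit circle is the double root $1$. Hence, for small $\delta$, every solution of subexponential growth has on each side the form
\begin{equation}\label{rec}
\alpha_0+\alpha_1|t|+O(e^{-\delta|t|}).
\end{equation}

(i) By (H2), the ratios $\pi(t+1)/\pi(t)$ are bounded above and below. Any limit of $\pi(t+\cdot)/\pi(t)$ as $|t|\to\infty$ is a positive invariant measure of a recurrent homogeneous walk on $\mathbb{Z}$, hence is constant. The ratios therefore tend to $1$. So $\pi$ has the form (\ref{rec}), with $(\alpha_0,\alpha_1)\neq(0,0)$. An excursion crosses each level equally often in both directions, so the net flow of $\pi$ across a level is zero. By (\ref{rec}) this flow tends to $-\alpha_1\sigma_{tt}/2$. Thus $\alpha_1=0$.

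(ii) Subtracting from $w$ a suitable multiple of $e^{-\delta|t|}$ on each side, we may assume that $g$ has finite support. Let $w(t)$ be the expected sum of $g$ along the chain started at $t$, strictly before it hits $0$. This function is bounded and solves the equation off $0$. It also solves it at $0$, because $\sum\pi g=0$. We conclude by (\ref{rec}).

(iii) For $\ell=s$ this is the definition of $v_k$. Now let $\ell=|t|$ on the side of $q$ and $\ell=0$ elsewhere. Fix a smooth even function $\chi$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. We have $\sum\pi\,(p-I)f=0$ for $f(t)=\ell(t)\chi(t/n)$. For large $n$, the terms with $|t|\leq R$ give the sum in (iii). By (i), the other terms tend to $\frac12\pi_{kq}\sigma_{tt}\int_{0}^{\infty}(t\chi)''\,\mathrm{d}t=-\frac12\pi_{kq}\sigma_{tt}$.
\end{proof}

We now adapt test functions to the lattice. Let $e_{k}(t)$ be the multiple of $e^{-\delta|t|}$ such that $\sum\pi_k e_k=1$. By (ii) and (iii), we can choose $w_{\ell}$ as in (ii), linearly in $\ell$, with
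\begin{equation}\label{poisson}
(I-p_k)w_{\ell}=(P_{k}-I)\ell-(B_k\ell)\,e_{k}.
\end{equation}
Given a test function $\varphi$, let $\ell_{s}$ be its piecewise linear differential at the point $s$ of $k$, and put
\[
\widehat{\varphi}=\varphi+\sum_{k}\mathbf{1}_{\{s>0\}}\,\chi(t/s)\,w_{\ell_{s}}(t).
\]
We let $\widehat\varphi(0)$ be the limit of $\varphi$ at $0$ if it exists and is finite, and $0$ otherwise. Write $e(y)=e_{k}(t)$ and $B\varphi(y)=B_{k}\varphi(s)$, where $k$ is a half-axis nearest to $y$.

Let $|y|$ be large, and assume that for $m=1,2,3$ the derivatives of $\varphi$ of order $m$ are bounded by $M|y|^{-m}$ on the annulus of radii $|y|/2$ and $2|y|$. Then $\widehat\varphi(y)=\varphi(y)+O(M/|y|)$, and
\begin{equation}\label{taylor}
(P-I)\widehat{\varphi}(y)=L\varphi(y)+B\varphi(y)\,e(y)+O\big(M|y|^{-3}+M|y|^{-2}e(y)\big).
\end{equation}
Indeed, for $|t|>R$ we have $(P-I)\varphi=L\varphi+O(M|y|^{-3})$ and $(P_k-I)\ell_s=0$. For $|t|\leq R$ we have $(P-I)\varphi=(P_k-I)\ell_s+O(M|y|^{-2})$, and $L\varphi$ is absorbed by the error. Next, on each side, $w_{\ell_s}(t)$ is a smooth function of $s$ plus a term decaying like $e^{-\delta|t|}$. For $|t|>R$ the first part, multiplied by $\chi(t/s)$, contributes $O(M|y|^{-3})$, because the jumps are centered. In all remaining terms, freezing $s$ and replacing $\chi$ by $1$ costs $O(M|y|^{-2}e(y))$. We are left with $(p-I)w_{\ell_s}$, and (\ref{poisson}) gives (\ref{taylor}).

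\medskip

Formula (\ref{taylor}) dictates the limit equation. Let $u$ be continuous in the open quadrants. Assume that along each $k$, the functions $V_q=u|_q/\pi_{kq}$, $q\sim k$, extend continuously to $k$ with a common boundary value $u_k$. When $L\varphi$ and the $B_k\varphi$ have compact support in $\mathcal C\setminus\{0\}$, set
\[
\mathcal{I}(u,\varphi)=\int_{\mathcal{C}}u\,L\varphi+\sum_{k}\int_{k}u_{k}\,B_{k}\varphi\,\mathrm{d}s .
\]
We call $u$ a \emph{weak solution} if $\mathcal{I}(u,\varphi)=0$ for all compactly supported test functions. This notion is invariant under dilations.

We say that functions $u^{n}$ on $E$ \emph{converge to $u$ at scale $n$} if $(u^{n}/\pi_{k})(n\,\cdot)\to u/\pi_{kq}$ locally uniformly on the union of $k$ and the adjacent open quadrants, for each $k$. In that case (\ref{taylor}) and Riemann sums give
\begin{equation}\label{limit}
\sum_{y}u^{n}(y)\,(P-I)\widehat{\varphi(\cdot/n)}(y)\longrightarrow\mathcal{I}(u,\varphi)
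\end{equation}
whenever $\nabla\varphi$ has compact support in $\mathcal{C}\setminus\{0\}$. These definitions and (\ref{limit}) also apply to the chain $P_k$. One then replaces $k$ by a whole line, the quadrants by half-planes, and $\mathbf{1}_{\{s>0\}}\chi(t/s)$ by $\chi(t/n)$.

\begin{prop}\label{reflection}
A weak solution satisfies $Lu=0$ in each quadrant. It is smooth up to the half-axes, with gradient locally bounded by a multiple of the local supremum of $|u|$. On $k$ it satisfies
\begin{equation}\label{bc}
\sum_{q\sim k}a_{kq}\,\partial_{Y}V_{q}=\tau_{k}\,\partial_{X}u_k.
\end{equation}
In the case of a whole line, if $V_q=O(1+|z|^{1/2})$, then the $V_q$ are equal to one and the same constant.
\end{prop}

\begin{proof}
We regard the $V_{q}$ as functions of $z$ in the upper half-plane. They are harmonic by Weyl's lemma. If there are two of them, their difference vanishes on $Y=0$, and so extends harmonically by odd reflection.

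Put $a=\sum_q a_{kq}$ and $W=\sum_q a_{kq}V_{q}/a$. Let $\vartheta$ be smooth, compactly supported near a piece of $k$, and odd in $Y$. Use on each side the test function $\varphi=(a\partial_{Y}-\tau\partial_{X})\vartheta$. On $Y=0$ we have $B\varphi=a^{2}\vartheta_{YY}-\tau^{2}\vartheta_{XX}=0$. By (\ref{iso}) it follows that $\int_{Y>0}W\Delta\varphi=0$. This says that the odd distribution
\[
a\,\partial_{Y}W^{\rm even}-\tau\,\partial_{X}W^{\rm odd},
\]
built from the even and odd extensions of $W$, is harmonic. It therefore vanishes on $Y=0$. For $Y>0$ it is the real part of the holomorphic function $(\mathrm{i}a-\tau)(W_{X}-\mathrm{i}W_{Y})$, which consequently extends across the axis. This gives the smoothness and (\ref{bc}). The gradient bound follows from interior estimates for the extended functions.

Under the growth assumption, Liouville's theorem shows that the difference of the $V_q$ and the above distribution both vanish. Then $W$ is affine, hence constant.
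\end{proof}

\begin{prop}\label{holder}
Let $\mathbb{D}$ be the set of points of $\mathbb{Z}\times J_k$ at distance less than $n$ from a given one. Suppose that $uP_{k}=u$ on $\mathbb{D}$, and put $V=u/\pi_k$. Then, for $y\neq y'$ in the concentric disc of radius $n/2$,
\[
|V(y)|+\Big(\frac{n}{|y-y'|}\Big)^{1/2}|V(y)-V(y')|\leq\frac{C}{n^{2}}\sum_{\mathbb{D}}|u|,
\]
where $C$ depends only on $P_k$.
\end{prop}

\begin{proof}
$\bullet$ We first prove a Liouville theorem on the lattice. The chain $P_k$ is irreducible, because $p_k$ is, and because points far from the axis on the same side communicate by (H2). The equation $uP_k=u$ says that $V$ is harmonic for the time reversal $P_k^*$ of $P_k$ with respect to $\pi$. We claim that a function $V$ which is harmonic everywhere, for $P_k^*$ or for a reversed homogeneous walk $\mu_q^*$, and which satisfies $|V(y)-V(y')|\leq C|y-y'|^{1/2}$, is constant.

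The increment $V'(s,t)=V(s+1,t)-V(s,t)$ is bounded and harmonic. Suppose that $\sup V'>0$. Translate along a maximizing sequence, subtract constants, and take a limit. We obtain a function of the same kind whose increment attains a positive maximum. By irreducibility this increment is constant, which contradicts the H\"older bound. The same argument applies to $-V$, so $V'=0$. For $\mu_q^*$ we argue likewise in $t$. For $P_k^*$, the function $V(t)$ is bounded, by (\ref{rec}) applied to $\pi V$. It is harmonic for a recurrent chain, hence constant.

\smallskip
$\bullet$ Let $d(y)$ be $n$ minus the distance from $y$ to the center of $\mathbb D$, and set
\[
N=\max_{y\in\mathbb D}d(y)^{2}|V(y)|,\qquad
K=\max_{0<|y-y'|\leq d(y)/2}d(y)^{5/2}\,\frac{|V(y)-V(y')|}{|y-y'|^{1/2}}.
\]
We claim that $K\leq CN$. Otherwise, take a sequence of examples with $K/N\to\infty$. Let $(y,y')$ realize $K$, and write $\rho=|y-y'|$ and $d=d(y)$. Since $|V(y)-V(y')|\leq5N/d^{2}$, we have $d/\rho\to\infty$. The function
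\[
\widetilde{V}=\frac{V-V(y)}{V(y')-V(y)}
\]
is $P_k^*$-harmonic on $\mathbb D$, and takes the values $0$ and $1$ at $y$ and $y'$. Within distance $d/8$ of $y$, its H\"older constant of exponent $1/2$ is at most $2\rho^{-1/2}$.

If $\rho$ stays bounded along a subsequence, a limit of translates of $\widetilde V$ contradicts the first step. If $\rho\to\infty$, we rescale by $\rho$ around $y$, and use Ascoli's theorem and (\ref{limit}). The limit is non-constant and is $O(1+|z|^{1/2})$. If the rescaled axis goes to infinity, this contradicts Liouville's theorem for $L$. If it does not, this contradicts Proposition~\ref{reflection}.

\smallskip
$\bullet$ Let $y$ realize $N$. Since $K\leq CN$, we have $|V|\geq|V(y)|/2$ within distance $c\,d(y)$ of $y$. Summing over these points gives $N\leq C\sum_{\mathbb{D}}|u|$. The proposition follows.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}: behavior of the Green functions at infinity}

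\paragraph{A logarithmic test function.}
In a quadrant $q\sim k$, with $\theta=\arg z$, set
\[
\Lambda=\log|z|-\frac{\theta}{\beta_{q}}\log|\zeta_{kq}|,\qquad\Theta=c_0\,\theta(\theta-\beta_{q}).
\]
Neither function depends on the side $k$ of $q$ that is used. On each half-axis we have $\Lambda=\log s$ and $\Theta=0$, so both are test functions. By (\ref{iso}),
\[
L\Lambda=0,\qquad B_{k}\Lambda=\gamma_{k}/s,\qquad L\Theta\asymp|y|^{-2},\qquad B_{k}\Theta=-b_{k}/s,
\]
with $b_k>0$. We choose $c_0>0$ so that $\sum_k U_{k}b_{k}=1$. The vector $\Gamma b-\gamma$ is then orthogonal to $U$, so it equals $\mathcal{G}\xi$ for some vector $\xi$. Moreover $L\omega_l=0$ and $B_{k}(\sum_l \xi_{l}\omega_{l})=(\mathcal{G}\xi)_{k}/s$. Hence
\[
\varphi_{0}=\Lambda+\sum_l \xi_{l}\omega_{l}+\Gamma\Theta
\quad\text{satisfies}\quad B_{k}\varphi_{0}=0,\quad L\varphi_{0}=\Gamma L\Theta .
\]
Let $f_{\pm}=\widehat{\varphi}_\pm$, where $\varphi_\pm=\varphi_{0}\mp|y|^{-1/2}\Theta$. By (\ref{taylor}),
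\begin{equation}\label{drift}
(P-I)f_{\pm}=\Gamma L\Theta\pm(b_{k}+o(1))\,s^{-3/2}e(y)+O(|y|^{-5/2}).
\end{equation}
We have $f_{\pm}=\log|y|+O(1)$, and the one-step increments of $f_\pm$ are $O(1/|y|)$. Since $y\cdot\nabla\varphi_0=1$, their mean square is at least $(c-Ce(y))|y|^{-2}$ for large $|y|$.

\paragraph{Transience and occupation times.}
We use two standard criteria \cite[Section 2.2]{FMM}. Let a positive function be superharmonic outside a finite set. An irreducible chain is recurrent if this function tends to infinity, and transient if it tends to $0$.

Suppose that $\Gamma\leq0$. By (\ref{drift}) and Taylor's formula, for large $|y|$,
\[
(P-I)\log f_{-}\leq\frac{C|y|^{-5/2}-c|y|^{-3/2}e(y)}{f_-}-\frac{c-Ce(y)}{|y|^{2}f_-^{2}}\leq 0 .
\]
The walk is therefore recurrent.

\emph{We assume from now on that $\Gamma>0$.} Let $F(\lambda)=1/(1+e^{\varepsilon\lambda})$, so that $|F''|\leq\varepsilon|F'|$, and put $F_{n}=F(f_{+}-\log n)$. For a small fixed $\varepsilon>0$, formula (\ref{drift}) gives
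\[
(I-P)F_{n}\geq c\,|F'(f_{+}-\log n)|\,\big(|y|^{-2}+|y|^{-3/2}e(y)\big)
\]
outside a finite set which does not depend on $n$. In particular the walk is transient. Now $\sum_{m<N}P^{m}(I-P)F_{n}\leq1$ for all $N$. On the finite set, $(I-P)F_n\geq-1$ and $G(x,y)\leq G(y,y)$. Letting $N\to\infty$, we obtain
\begin{equation}\label{occ}
\sum_{n\leq|y|\leq2n}G(x,y)\big(1+n^{1/2}e(y)\big)\leq Cn^{2},
\end{equation}
uniformly in $x\in E$ and $n\geq1$.

\paragraph{Scaling limits.}
Put $n_{x}=2|x|+100R$. Let $|y|\geq n_x$, and let $k$ be a half-axis nearest to $y$. Since $G(x,\cdot)P=G(x,\cdot)-\delta_x$, we have $G(x,\cdot)P_k=G(x,\cdot)$ on the disc of center $y$ and radius $|y|/4$. By (\ref{occ}) and Proposition~\ref{holder},
\begin{equation}\label{bounded}
G(x,y)\leq C\qquad\text{for }|y|\geq n_x,
\end{equation}
and $G(x,\cdot)/\pi_k$ has H\"older constant $C|y|^{-1/2}$ within distance $|y|/8$ of $y$.

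Fix $x$. Every sequence of scales $n\to\infty$ thus has a subsequence along which $G(x,\cdot)$ converges to some bounded $u$. By (\ref{limit}), $u$ is a weak solution, and its dilates are locally equicontinuous.

The sum in (\ref{asym}) converges at scale $n$ to the positive function $\psi$ given in $q$ by $\psi=\sum_{k}U_{k}\pi_{kq}\omega_{k}$, the sum being over the two sides of $q$. This function is homogeneous of degree $0$, with $L\psi=0$ and $\psi_k=U_k$. For $\psi$, the left-hand side of (\ref{bc}) is $(U\mathcal{G})_{k}/s=0$, and the right-hand side vanishes too. By (\ref{iso}) and Green's formula, $\psi$ is a weak solution.

\paragraph{Identification of the limit.}
We first note a maximum principle: if $u$ is any weak solution and $V=u/\psi$ attains its supremum on $\mathcal{C}\setminus\{0\}$, then $V$ is constant. Indeed, $V$ is continuous, and in each quadrant it solves an elliptic equation with no term of order zero. Since $u$ and $\psi$ both satisfy (\ref{bc}), we have $\sum_{q}a_{kq}\partial_{Y}V|_q=\tau_{k}\partial_{X}V$ on $k$. At a maximum located on $k$, $\partial_XV=0$ and each $\partial_YV|_q\leq0$, so all these derivatives vanish. Hopf's lemma and the strong maximum principle give the claim.

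Now let $u$ be a scaling limit of $G(x,\cdot)$, let $V=u/\psi$, and let $\lambda>0$. Suppose that $V(\lambda\,\cdot)-V$ has a positive supremum. Dilating along a maximizing sequence, we get a bounded limit $V_{\infty}$ such that $V_{\infty}(\lambda\,\cdot)-V_{\infty}$ attains this supremum. By the maximum principle this difference is a positive constant, which is impossible as $V_\infty$ is bounded. So $V(\lambda\,\cdot)\leq V$ for all $\lambda>0$. Hence $V$ is invariant under dilations. It then attains its supremum, and is constant.

It remains to find the constant. Call \emph{cutoff} a test function equal to $1$ near $0$ and to $0$ near infinity. If $\varphi$ is a cutoff, then $\sum_{y}G(x,y)(P-I)\widehat{\varphi(\cdot/n)}(y)=-1$ for large $n$. By (\ref{limit}), $\mathcal{I}(u,\varphi)=-1$. On the other hand, $\mathcal{I}(\psi,\varphi)$ does not depend on the cutoff. Take $\varphi=H(\varepsilon\Lambda)$, where $H$ is smooth, $H=1$ on $(-\infty,0]$ and $H=0$ on $[1,\infty)$. Then $\int\psi L\varphi=O(\varepsilon)$ and $\int_{k}B_{k}\varphi\,\mathrm{d}s=-\gamma_{k}$. Letting $\varepsilon\to0$ gives
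\begin{equation}\label{flux}
\mathcal{I}(\psi,\varphi)=-\Gamma.
\end{equation}
Thus every scaling limit equals $\psi/\Gamma$. This proves Theorem~\ref{main}.\qed

\paragraph{Weak solutions in the quarter plane.}
We turn to Theorem~\ref{second}. Now $\psi=1$, $a_{kq}=a=\sqrt{D}/2$, $\tau_k=a\tan\theta_k$ and $0<\theta_1+\theta_2<\pi$. Using $\kappa\beta+\theta_1=\pi-\theta_2$, one checks that $L\varphi_*=0$, that $B_k\varphi_*=0$, and that $\psi_*$ is a weak solution. We claim that
\begin{equation}\label{class}
\text{a weak solution with }|u|\leq C\max(1,r^{-\kappa})\text{ is of the form }\alpha_0+\alpha\psi_{*}.
\end{equation}
Indeed, by (\ref{bc}), the holomorphic function $e^{\mathrm{i}\theta_{1}}z^{\kappa}(ru_{r}-\mathrm{i}u_{\theta})$ is real on both sides of the sector $0\leq\theta\leq\beta$. As a function of $Z=z^{\pi/\beta}$, it extends to $\mathbb{C}\setminus\{0\}$ by reflection. By the gradient bound of Proposition~\ref{reflection} and scaling, it is bounded near $0$, and it is $O(|Z|^{\kappa\beta/\pi})=o(|Z|)$ at infinity. So it is a real constant, which proves (\ref{class}).

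For a cutoff $\varphi$ we have
\begin{equation}\label{pair}
\mathcal{I}(\psi_{*},\varphi)=0,\qquad\mathcal{I}(\psi_{*},\varphi_{*}\varphi)=-a\kappa\beta .
\end{equation}
Both quantities are independent of $\varphi$. The first is multiplied by $\lambda^{\kappa}$ when $\varphi$ is replaced by $\varphi(\lambda\,\cdot)$, so it vanishes. For the second, taking $\varphi=H(\log r)$ gives
\[
-2a\kappa\int_{0}^{\beta}\cos^{2}(\kappa\theta+\theta_{1})\,\mathrm{d}\theta-\tau_{1}\cos^{2}\theta_{1}-\tau_{2}\cos^{2}\theta_{2}=-a\kappa\beta .
\]

\paragraph{The remainder term.}
Put $m(y)=\pi_{1}(y_2)\pi_{2}(y_1)$, $u^{x}=G(x,\cdot)-m/\Gamma$ and $\eta=(mP-m)/\Gamma$. By Theorem~\ref{main}, $u^x$ tends to $0$ at infinity. By Proposition~\ref{transverse}(i), $\eta$ decays exponentially. For every finitely supported $f$,
\begin{equation}\label{dual}
\sum u^{x}\,(P-I)f=-f(x)-\sum\eta f .
\end{equation}
Taking $f=\widehat{\varphi(\cdot/n)}$ with $\varphi$ a cutoff, and letting $n\to\infty$, we get $\sum\eta=-1$.

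Let $f_{*}=\widehat{\varphi_{*}}$ and $g_{*}=(P-I)f_{*}$. By (\ref{taylor}), $|g_{*}|\leq C(|y|^{\kappa-3}+|y|^{\kappa-2}e(y))$ for $y\neq0$. Together with (\ref{occ}), this gives, uniformly in $x$,
\begin{equation}\label{errors}
\sum_{n\leq|y|\leq2n}|u^{x}g_{*}|\leq Cn^{\kappa-1/2},\qquad\sum_{|y|\geq n}|y|^{-\kappa}|g_{*}|\leq\frac{C}{n}.
\end{equation}

Consider a sequence of triples $(x,n,A)$ such that $n/n_{x}\to\infty$, $A\geq1$, and
\begin{equation}\label{dom}
|u^{x}(y)|\leq CAn^{-\kappa}\max(1,n/|y|)^{\kappa}\qquad\text{for }|y|\geq n_{x}.
\end{equation}
On the discs used for (\ref{bounded}), $u^x$ is exponentially close to $G(x,\cdot)-\pi_k/\Gamma$, to which Proposition~\ref{holder} applies. So, along a subsequence, $n^{\kappa}u^{x}/A$ converges at scale $n$ to a weak solution. By (\ref{class}), this solution is $\alpha_0+\alpha\psi_*$.

Let $\varphi$ be a cutoff equal to $1$ for $|y|\leq3$. For $f=\widehat{\varphi(\cdot/n)}$, the right-hand side of (\ref{dual}) is exponentially small in $n$. By (\ref{flux}) and (\ref{pair}), it follows that $\alpha_0=0$. Next apply (\ref{dual}) to $f=\widehat{\varphi_{*}\varphi(\cdot/n)}$. For $|y|\leq n$ we have $(P-I)f=g_*$. By (\ref{taylor}) and (\ref{pair}), the terms with $|y|>n$ add up to $-A(\alpha a\kappa\beta+o(1))$. Therefore
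\begin{equation}\label{coef}
\alpha\,a\kappa\beta=\lim\frac{1}{A}\Big[f_{*}(x)+\sum\eta f_{*}+\sum_{|y|\leq n}u^{x}g_{*}\Big].
\end{equation}

We now show that, with $C$ independent of $x$,
\begin{equation}\label{decay}
|u^{x}(y)|\leq C\,(n_{x}/|y|)^{\kappa}\qquad\text{for }|y|\geq n_{x}.
\end{equation}
Otherwise there is a sequence of pairs $(x,y')$, with $N=|y'|\geq n_x$, such that $(N/n_x)^{\kappa}|u^x(y')|\to\infty$. As $u^x$ tends to $0$, the function $|u^{x}(y)|\min(|y|,N)^{\kappa}$ attains its maximum over $|y|\geq n_{x}$ at some point $y^{*}$. Put $n=|y^{*}|$ and $A=n^{\kappa}|u^{x}(y^{*})|$. Then (\ref{dom}) holds with $C=1$, and $A/n_{x}^{\kappa}\to\infty$. By (\ref{bounded}) we also have $n/n_{x}\to\infty$. Since $n^\kappa|u^x(y^*)|/A=1$, the limit $\alpha\psi_*$ is not zero.

Fix $K>1$, and split the last sum of (\ref{coef}) at $|y|=Kn_x$. By (\ref{errors}) and (\ref{dom}), the bracket in (\ref{coef}) is at most $C_{K}n_{x}^{\kappa}+CA/K$ in absolute value. So $|\alpha|\leq C/K$ for every $K$, and $\alpha=0$. This contradiction proves (\ref{decay}).

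\paragraph{Conclusion.}
By (\ref{errors}) and (\ref{decay}), the series in
\[
h(x)=f_{*}(x)+\sum_y\eta(y) f_{*}(y)+\sum_{y}u^{x}(y)g_{*}(y)
\]
converge absolutely. As $|x|\to\infty$, the terms of the last series with $|y|\leq n_x$ contribute $o(|x|^{\kappa})$, and the others contribute $O(|x|^{\kappa-1})$. Thus $h(x)=\varphi_*(x)+o(|x|^\kappa)$.

For fixed $x$, estimate (\ref{decay}) gives (\ref{dom}) with $A=1$. By (\ref{coef}), every limit of $n^{\kappa}u^{x}$ at scale $n$ equals $h(x)\psi_{*}/(a\kappa\beta)$. Since $a\kappa\beta=\sqrt D(\pi-\theta_1-\theta_2)/2$, this is the expansion of Theorem~\ref{second}. Finally, $x\mapsto u^x(y)$ is harmonic off $y$. Dividing by $\psi_*(y)$ and letting $y\to\infty$ along the horizontal axis, where $\psi_*>0$, we get $Ph=h$.\qed

\paragraph{On the scope of the method.}
Identity (\ref{flux}) explains why Theorem~\ref{main} has the form of a renewal theorem. The number $\Gamma$ is the outward flow carried by the density $\psi$, and a transient walk carries a flow equal to $1$.

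The proof uses the interior jump laws only through their covariances and the transverse chains. For this reason it does not require small jumps, unlike the analytic approach of \cite{KM}. We have not treated unbounded jumps, nor walks with zero drift in some quadrants and non-zero drift in others.

\end{document}
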